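# Homotopy groups of hypersurface complements without degeneration operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V\subset\mathbf C^{n+1}$, $n\ge 2$, be a hypersurface with arbitrary singularities and arbitrary behavior at infinity. If no component of $V$ is developable, then $\pi_n(\mathbf C^{n+1}-V)$ is the quotient of $\pi_n$ of a generic hyperplane section by the vanishing spheres of simply tangent hyperplanes. We determine all $V$ for which this description holds. We also give a necessary and sufficient condition for omitting the degeneration operators from Libgober's higher van Kampen theorem, for a generic pencil. They can be omitted whenever every component has a flex. For isolated singularities, including at infinity, the only exceptions are cones and non-singular quadrics.

## 0. Introduction.

The theorem of Zariski and van Kampen ([Z], [vK]) presents the fundamental group of the complement to a plane curve by means of monodromy alone. Libgober [L] found an analog for higher homotopy groups. Let $V\subset \mathbf C^{n+1}$ be a reduced hypersurface, $n\ge2$, and put $U=\mathbf C^{n+1}-V$. A linear form $\ell$ gives a pencil of sections $U\cap\{\ell=t\}$. Let $F$ be a general section, $F_1,\dots,F_N$ the special ones, and $\Gamma_i$ the monodromy of $\pi_n(F)$ about $F_i$. If $V$ has isolated singularities and is transversal to the hyperplane at infinity, Theorem 2.4 of [L] states that
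$$\pi_n(U)=\pi_n(F)\big/\big(\operatorname{Im}(\Gamma_i-I),\ \operatorname{Im}\sigma_i\ ;\ i=1,\dots,N\big).\tag{0.1}$$
The *degeneration operators* $\sigma_i$, defined on $\pi_{n-1}(F_i)$, have no counterpart in van Kampen's theorem. Section 3 of [L] shows that they can be left out for certain mild singularities.

Chéniot and Libgober [CL] merged $\Gamma_i-I$ and $\sigma_i$ into a variation operator defined on a relative homotopy group, following the homological theorem of [C]. Chéniot and Eyral [CE] conjectured the corresponding statement for all non-singular quasi-projective varieties. Versions for non-generic pencils are due to Tibăr [T], and local and semi-local ones to Hamm [H]. All these descriptions require, at each special member, data beyond the monodromy of $\pi_n(F)$.

We show that for a generic pencil much less is needed, even with no restriction on the singularities. Let $E\subset\pi_n(F)$ be the $\mathbf Z[\pi_1(U)]$-submodule generated by the vanishing spheres of the members tangent to $V$ at non-singular points, taken along all paths in the pencil. Call a component of $V$ *developable* if its dual variety is not a hypersurface. If no component is developable, then
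$$\pi_n(U)=\pi_n(F)/E.\tag{0.2}$$
So the singular points contribute no relations of their own. They enter only through the monodromy which moves the vanishing spheres. From this we determine when van Kampen's formula
$$\pi_n(U)=\pi_n(F)\Big/\sum_{i=1}^N\operatorname{Im}(\Gamma_i-I)\tag{0.3}$$
holds as it stands. In these formulas, equality means that the inclusion $F\subset U$ induces an isomorphism.

The paper is arranged as follows. Section 1 studies the incidence variety between an open subset of a projective space and an open subset of its dual. The method was suggested by Brylinski's Radon transform of perverse sheaves [Br], but the proofs use only the Lefschetz theorem and standard topology. As a by-product we remove a hypothesis from Huh's Lefschetz theorem with an assigned base point [Hu].

Section 2 proves (0.2) (Theorem 2.4). It also shows that on a non-singular quasi-projective variety whose dual is a hypersurface, the kernel of the Lefschetz map is generated by the orbit of one classical vanishing sphere (Theorem 2.6). Section 3 gives necessary and sufficient conditions for (0.3) and for (0.2), valid for every $V$ (Theorems 3.4 and 3.5).

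In section 4 we prove that (0.3) holds if every component has a flex (Theorem 4.3). In the setting of (0.1), and also with isolated singularities at infinity, it holds for all $V$ except cones of degree at least $2$ and non-singular quadrics (Theorem 4.4). The last section shows that (0.3) fails for the duals of non-singular hypersurfaces and can fail for special pencils. For non-isolated singularities our exact condition for (0.3) is topological, and we do not have a geometric list of all exceptions.

## 1. Preliminaries.

Open subsets of varieties are Zariski open and non-empty. Homology is integral unless indicated otherwise. A tilde over an ambient variety denotes its universal cover, and a tilde over a closed subset denotes its preimage in that cover. Other coverings are marked with a hat.

A point $h\in\check{\mathbf P}^r$ gives a hyperplane $L_h\subset\mathbf P^r$, and a point $x\in\mathbf P^r$ gives a hyperplane $L_x\subset\check{\mathbf P}^r$. Let $X\subset\mathbf P^r$ be non-singular, connected and locally closed. We fix an algebraic Whitney stratification of $\overline X$ with connected strata, one of which is $X$. Let $G(X)$ be the set of hyperplanes transversal to all strata. It is the complement to the union of the dual varieties of the strata.

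We use the following standard facts.

**(A)** ([GKZ], ch. 1.) For an irreducible closed $Z\subsetneq\mathbf P^r$, the conormal variety $C(Z)\subset\mathbf P^r\times\check{\mathbf P}^r$ is irreducible of dimension $r-1$. It coincides with the conormal variety of the dual $Z^\vee$. If $Z^\vee$ is a hypersurface, a general tangent hyperplane touches $Z$ at one point, and the tangency is non-degenerate.

**(B)** ([HL], [GM].) If a linear subspace $\Lambda$ of codimension $c$ is transversal to all strata, then $(X,X\cap\Lambda)$ is $(\dim X-c)$-connected.

**(C)** (Thom's isotopy lemma, cf. [GM], [Ve].) The pairs $(X,X\cap L_h)$ form a locally trivial family over $G(X)$. They also do so over some open subset of any irreducible variety of hyperplanes.

**(D)** (The Serre spectral sequence.) Suppose that the fibre of a locally trivial family of pairs over a connected base has no homology below degree $k$. Then neither has the total pair, and its $H_k$ is the group of monodromy coinvariants of $H_k$ of the fibre. Similarly, suppose that a regular covering of a pair has no homology below degree $k$. Then $H_k$ of the pair is the group of coinvariants of $H_k$ of the covering.

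For spaces $A$ and $B$ mapping to $\mathbf P^r$ and $\check{\mathbf P}^r$, let $J\subset A\times B$ be the preimage of $\{(x,h):x\in L_h\}$, and put
$$\mathcal H_k(A,B)=H_k(A\times B,J).$$
Suppose that $A,B,J$ are complex manifolds and that $Z\subset A$ is a closed submanifold of codimension $c$, with $Z\times B$ transversal to $J$. The Thom isomorphism gives the Gysin sequence
$$\mathcal H_{k+1}(A,B)\to\mathcal H_{k+1-2c}(Z,B)\to\mathcal H_k(A-Z,B)\to\mathcal H_k(A,B)\to\mathcal H_{k-2c}(Z,B).\tag{1.1}$$
Throughout this section the roles of $\mathbf P^r$ and $\check{\mathbf P}^r$ may be exchanged.

**Lemma 1.1.** Let $W\subset\check{\mathbf P}^r$ be open, and let $x$ be a general point of an irreducible closed $Z\subset\mathbf P^r$ of dimension $m$. Then $(W,W\cap L_x)$ is $(m-1)$-connected. If $m<r$ and $Z^\vee$ meets $W$, this pair is $m$-connected. If in addition $m=r-1$, then $x\in G(W)$.

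**Proof.** Let $\Sigma$ be the set of points at which $L_x$ is not transversal to some stratum $S$ of $\check{\mathbf P}^r-W$. It lies in the fibre of $\bigcup_S C(S)$ over $x$. By (A), $\dim\Sigma\le s$ with $s=r-1-m$, where $s=-1$ means that $\Sigma$ is empty.

For $m<r$ equality requires that some $C(S)$ project onto $Z$. Then $Z^\vee=\overline S$ misses $W$. So under the second hypothesis we can take $s=r-2-m$. This proves the last assertion.

Let $\Lambda$ be a general linear subspace of $L_x$ of dimension $k=r-2-s$. We may assume $k\ge0$. This subspace misses $\Sigma$, and by Bertini's theorem it is transversal to every $S$. By (B), both $(W,W\cap\Lambda)$ and $(W\cap L_x,W\cap\Lambda)$ are $k$-connected. Hence so is $(W,W\cap L_x)$. In the two cases $k=m-1$ and $k=m$. ∎

Now let $Y$ be a non-singular connected variety and $\rho:Y\to\mathbf P^r$ an embedding or a submersion. Put $m=\dim\rho(Y)$, and let $Y_1\subset Y$ and $W\subset\check{\mathbf P}^r$ be open. Consider the condition

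$(*)$ $\rho$ sends the general point of each codimension one component of $Y-Y_1$ into $G(W)$.

**Lemma 1.2.** Let $\hat Y$ and $\hat W$ be coverings of $Y$ and $W$, and let $\hat Y_1\subset\hat Y$ be the preimage of $Y_1$. Then $\mathcal H_k(\hat Y,\hat W)=0$ for $k<m$, and
$$\mathcal H_m(\hat Y_1,\hat W)\to\mathcal H_m(\hat Y,\hat W)$$
is surjective. If $(*)$ holds, it is bijective.

**Proof.** Choose open sets $Y_1\subset Y_2\subset\dots\subset Y_l=Y$ such that each $Z=Y_{i+1}-Y_i$ is a sufficiently small non-singular open part of a component of $Y-Y_i$. If $Z$ has codimension $c$, then $\dim\rho(Z)\ge m-c$. By Lemma 1.1, (C) and (D),
$$\mathcal H_k(\hat Z,\hat W)=0\quad\text{for } k<m-c.$$
If $c=1$ and $(*)$ holds, this group also vanishes for $k=m-1$, by (B).

Since $W$ is open, $J\to\hat Y$ is a submersion, so (1.1) applies. It shows that $\mathcal H_k(\hat Y_i,\hat W)\to\mathcal H_k(\hat Y_{i+1},\hat W)$ is surjective for $k\le m$. For $k=m$ the kernel is a quotient of $\mathcal H_{m+1-2c}(\hat Z,\hat W)$. This group is zero if $c\ge2$, and under $(*)$ also if $c=1$.

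Finally, for sufficiently small $Y_1$ we have $\mathcal H_k(\hat Y_1,\hat W)=0$ for $k<m$, again by Lemma 1.1. Surjectivity then gives the vanishing for $Y$. ∎

The next statement is the main tool. In it each variety is replaced by its own universal cover.

**Proposition 1.3.** If $\rho$ is a submersion and $(*)$ holds, then $\mathcal H_r(\tilde Y_1,\hat W)\to\mathcal H_r(\tilde Y,\hat W)$ is an isomorphism.

**Proof.** Let $\mathcal N$ be the kernel of $\pi_1(Y_1)\to\pi_1(Y)$. We claim that $\mathcal N$ acts trivially on $\mathcal H_r(\tilde Y_1,\hat W)$.

Put $Y^\circ=\rho^{-1}(G(W))$. The preimage of $Y^\circ\cap Y_1$ in $\tilde Y_1$ is connected. For a point $y$ of this preimage, the map
$$\iota_y:\mathcal H_r(\{y\},\hat W)\to\mathcal H_r(\tilde Y_1,\hat W)$$
is surjective, by (B), (C), (D) and Lemma 1.2. Its source depends only on the image of $y$ in $Y$.

The group $\mathcal N$ is normally generated by small loops about the codimension one components of $Y-Y_1$. By $(*)$, such a loop can be taken to bound a disk in $Y^\circ$. Lift it to a path from $y$ to $gy$, where $g$ is a deck transformation. The family of pairs $(W,W\cap L_x)$ is trivial over the disk, so $\iota_{gy}=\iota_y$. But also $\iota_{gy}=g\circ\iota_y$. Thus $g$ acts trivially, which proves the claim.

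By (D) and the vanishing in Lemma 1.2, we now have $\mathcal H_r(\tilde Y_1,\hat W)=\mathcal H_r(\tilde Y_1/\mathcal N,\hat W)$. Since $\tilde Y_1/\mathcal N$ is the preimage of $Y_1$ in $\tilde Y$, Lemma 1.2 concludes the proof. ∎

**Corollary 1.4.** Let $Y_1\subset Y$ be open subsets of $\mathbf P^{n+1}-\{p\}$. Assume that no codimension one component of $Y-Y_1$ has as its closure a cone with vertex $p$. Then for a general hyperplane $L$ through $p$ the map
$$H_n(\tilde Y_1,\widetilde{Y_1\cap L})\to H_n(\tilde Y,\widetilde{Y\cap L})$$
is an isomorphism.

**Proof.** Let $\rho:Y\to\mathbf P^n$ be the projection from $p$. The hyperplanes through $p$ form the dual space $\check{\mathbf P}^n$. By Lemma 1.1 and (C), there is an open $W\subset\check{\mathbf P}^n$ over which both families of pairs are locally trivial with $(n-1)$-connected fibres. By (D), the two groups are $\mathcal H_n(\tilde Y_1,\tilde W)$ and $\mathcal H_n(\tilde Y,\tilde W)$. An irreducible hypersurface which is not a cone with vertex $p$ dominates $\mathbf P^n$. So $(*)$ holds and Proposition 1.3 applies. ∎

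**Remark 1.5.** Let $X$ be the complement to a hypersurface in $\mathbf P^{n+1}$ which contains $p$ and has no component that is a cone with vertex $p$. Huh proved that $(X,X\cap L)$ is $n$-connected if, in addition, the singular locus contains no line through $p$ ([Hu], Theorem 5 of the arXiv version). He left open whether this extra condition is necessary. For $n\ge3$ it is not. Take $Y_1=X$ and $Y=\mathbf P^{n+1}-\{p\}$ in Corollary 1.4, note that $H_n(\mathbf P^n,\mathbf P^{n-1})=0$, and use Lemma 1.1 and the Hurewicz theorem.

## 2. Calculation of the homotopy groups using tangent hyperplanes.

Let $X\subset\mathbf P^r$ be as in section 1, of dimension $n+1\ge3$. Let $F=X\cap L_{h_0}$ with $h_0\in G(X)$. By (B), $\pi_1(F)=\pi_1(X)$, and we denote this group by $\pi$. Put
$$T=T(X)=\pi_{n+1}(X,F)=H_{n+1}(\tilde X,\tilde F).$$
We have the exact sequence
$$\pi_{n+1}(X)\to T\xrightarrow{\ \partial\ }\pi_n(F)\to\pi_n(X)\to0.\tag{2.1}$$
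Since $\tilde F$ is simply connected, base points can be ignored. By (C), $T$ and $\pi_n(F)=\pi_n(\tilde F)$ are fibres of local systems of $\mathbf Z[\pi]$-modules on $G(X)$. This defines their monodromy. In the situation of [L] it is the monodromy used there, since the base point of [L] moves in a section defined over the whole affine pencil.

**Definition 2.1.** A hyperplane is a *simple tangent* if it is transversal to the strata except at one point $x$, where it has a non-degenerate tangency of one of two kinds: with $X$ itself, or, when $X$ is open in $\mathbf P^{n+1}$, with a stratum of codimension one.

Let $\Delta$ be a small disk about a simple tangent, in a pencil whose base locus avoids $x$. Put $X_\Delta=J\cap(X\times\Delta)$. Away from $x$ the family $X_\Delta\to\Delta$ is trivial. Near $x$ it is given either by the function $\sum z_j^2$ on a ball, or by the function $y$ on $\{y\ne z_1^2+\dots+z_n^2\}$.

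In the first case the local fibre is homotopy equivalent to $S^n$ and the local total space is contractible. In the second they are homotopy equivalent to $S^1\vee S^n$ and $S^1$ (cf. [L], Remark 1.3). In both cases $X_\Delta$ is obtained from a nearby section, up to homotopy, by attaching one $(n+1)$-cell.

Transporting this cell along a path to $h_0$ gives an element $\theta\in T$, defined up to a unit. We call $\theta$ a *thimble* and $\partial\theta$ a *vanishing sphere*.

**Lemma 2.2.** Let $W\ni h_0$ be an open set consisting of transversal hyperplanes and simple tangents. Let $T_W\subset T$ be the submodule generated by the thimbles of the simple tangents in $W$, along all paths in $W^\circ=W\cap G(X)$. Then the inclusion of a fibre induces an isomorphism
$$T/T_W\cong\mathcal H_{n+1}(\tilde X,\tilde W).$$

**Proof.** The set $D=W-W^\circ$ is a non-singular divisor, possibly empty. Let $B=B'\times\Delta$ be a small polydisk about a point of $D$, with $\Delta$ as above and $B'\times\partial\Delta$ disjoint from $D$. For every stratum $S$ and every $b\in B'$, the incidence hypersurface is transversal to $S\times\{b\}\times\Delta$ and to its boundary. By the isotopy lemma, $(X\times B,J)$ is the product of $B'$ and $(X\times\Delta,X_\Delta)$. Hence
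$$\mathcal H_k(\tilde X,B)=0\ \ (k\le n),\qquad \mathcal H_{n+1}(\tilde X,B)=T/\mathbf Z[\pi]\theta,$$
where $T$ is taken at any point of $B-D$ and $\theta$ is the local thimble. In particular $\mathbf Z[\pi]\theta$ is locally constant along $D$, and a loop in $B-D$ acts trivially on $T/\mathbf Z[\pi]\theta$.

Put $A=\mathbf Q/\mathbf Z$. Let $\hat W^\circ\subset\tilde W$ be the preimage of $W^\circ$, which is connected. Apply the Leray spectral sequence to the projection of the pair $(\tilde X\times\tilde W,J)$ to $\tilde W$. The direct images vanish below degree $n+1$. Therefore $\operatorname{Hom}(\mathcal H_{n+1}(\tilde X,\tilde W),A)$ is the group of flat sections of $\operatorname{Hom}(T,A)$ on $\hat W^\circ$ which annihilate the local thimble near every point over $D$.

Such a section is determined by its value at the base point, and this value annihilates $T_W$. Conversely, $T_W$ is a local subsystem, and $\pi_1(\hat W^\circ)$ is normally generated by small loops about the preimage of $D$. So $T/T_W$ is constant on $\hat W^\circ$, and every element of $\operatorname{Hom}(T/T_W,A)$ gives such a section. The lemma follows because $\operatorname{Hom}(-,A)$ is exact and faithful. ∎

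We return to a reduced hypersurface $V\subset\mathbf C^{n+1}=\mathbf P^{n+1}-H$ and its complement $U$. Stratify $\mathbf P^{n+1}$ so that $U$ and the components of the non-singular part of $V$ are strata, and $H$ is a union of strata. Call $t$ a *special value* of a linear form $\ell$ if the hyperplane $\{\ell=t\}$ is not in $G(U)$.

There is an open set $O$ of linear forms, invariant under scaling, over which the special values $t_1,\dots,t_N$ form a finite unramified covering. Its connected components correspond to those duals $D=S^\vee$ of strata $S\not\subset H$ which are hypersurfaces. The duals of the strata in $H$ are cones with vertex $H$, and the affine pencils of the forms in $O$ miss them. By shrinking $O$, we can make all special members lie in any prescribed open subsets of these hypersurfaces $D$.

**Definition 2.3.** The pencil $\{\ell=t\}$ is *generic* if $\ell\in O$. Here $O$ is taken so small that the special members are general points of the hypersurfaces $D$, in the finitely many senses used below.

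Let $V_j$ be a non-developable component of $V$. A generic pencil has at least one member on $V_j^\vee$, and by (A) all such members are simple tangents. We call them the *tangent members*. Let $\Theta\subset T(U)$ be generated by their thimbles along all paths in $\mathbf C-\{t_1,\dots,t_N\}$. Then $E=\partial\Theta$.

**Theorem 2.4.** Let $V\subset\mathbf C^{n+1}$, $n\ge2$, be any reduced hypersurface. Let $V'$ be the union of its developable components and $U'=\mathbf C^{n+1}-V'$. For a generic pencil, the inclusion $U\subset U'$ induces an isomorphism
$$T(U)/\Theta\cong T(U').\tag{2.2}$$
In particular, if $V$ has no developable component, then $\pi_n(U)=\pi_n(F)/E$.

**Proof.** Let $W$ be the set of hyperplanes $\{\ell=t\}$, $\ell\in O$, which are non-special or are tangent members. It is open.

Each point of $W^\circ$ lies in one such pencil and so determines a submodule $\Theta$ of the corresponding fibre $T(U)$. The special values form a covering of $O$, so paths can be deformed together with the pencil. Hence these submodules form a local subsystem on $W^\circ$. It contains the local thimbles, and therefore $\Theta=T_W$.

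Stratify $\mathbf P^{n+1}$ by $U'$ and by the old strata outside $U'$. Then $W\subset G(U')$. Lemma 2.2, applied to $U$ and to $U'$, gives
$$\mathcal H_{n+1}(\tilde U,\tilde W)=T(U)/\Theta,\qquad\mathcal H_{n+1}(\tilde U',\tilde W)=T(U').$$
The dual of every component of $U'-U$ meets $W$. By Lemma 1.1, condition $(*)$ holds for $Y_1=U$ and $Y=U'$. So (2.2) follows from Proposition 1.3. If $V'$ is empty then $T(U')=0$, and (2.1) gives the last assertion. ∎

**Remark 2.5.** A developable projective hypersurface of degree $d\ge2$ with isolated singularities is a cone. Indeed, by biduality a general point lies on a line along which the tangent hyperplane is constant. On this line the partial derivatives of the equation are constant multiples of one form of degree $d-1$, so the line contains a singular point. The singular points are finite in number, so one of them lies on all these general lines. Thus in the setting of (0.1), formula (0.2) holds whenever $V$ is not a cone.

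The same method extends the second Lefschetz theorem, in its classical form, to open varieties.

**Theorem 2.6.** Let $X\subset\mathbf P^r$ be non-singular, connected and locally closed, of dimension $n+1\ge3$. Assume that the dual of $\overline X$ is a hypersurface, and let $\theta$ be a thimble of a simple tangent to $X$. Then the monodromy orbit of $\theta$ generates the $\mathbf Z[\pi]$-module $\pi_{n+1}(X,F)$. Hence the orbit of $\partial\theta$ generates the kernel of $\pi_n(F)\to\pi_n(X)$.

**Proof.** Let $W$ consist of $G(X)$ and the simple tangents to $X$. By (A) it is open and meets $\overline X^\vee$. By Lemma 1.1, $(W,W\cap L_x)$ is $(n+1)$-connected for general $x\in X$. So $\mathcal H_{n+1}(\hat X_1,\tilde W)=0$ for the preimage $\hat X_1\subset\tilde X$ of a small open $X_1\subset X$.

Lemma 1.2 gives $\mathcal H_{n+1}(\tilde X,\tilde W)=0$, and Lemma 2.2 gives $T=T_W$. Since $W\cap\overline X^\vee$ is connected, all thimbles lie in one orbit up to units. ∎

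By (B), the monodromy of one generic projective pencil gives the whole orbit. The hypothesis on the dual always holds after a Veronese embedding of degree at least two.

## 3. When the degeneration operators can be omitted.

Let $V$ be arbitrary and the pencil generic. Let $F$ be the section over a non-special value $t_0$. Choose loops $\gamma_i$ bounding disks $\Delta_i$ which meet only at $t_0$, with $t_i$ the only special value in $\Delta_i$. Put $U_\Delta=U\cap\ell^{-1}(\Delta)$.

The map $\ell$ is a fibration outside the special values, so
$$H_k(\tilde U,\tilde F)=\bigoplus_iH_k(\tilde U_{\Delta_i},\tilde F).$$
These groups vanish for $k\le n$ by (B), and for $k>n+1$ because $U$ and $F$ are affine. For $k=n+1$ we write the decomposition as $T=\bigoplus T_i$. Let $K=\partial T$ be the kernel of $\pi_n(F)\to\pi_n(U)$.

A sphere in $\tilde F$ transported along $\gamma_i$ sweeps out a tube. This defines $\tau_i:\pi_n(F)\to T_i$, and with the appropriate orientation
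$$\Gamma_i-I=\partial\tau_i\ \text{ on }\pi_n(F),\qquad\Gamma_i-I=\tau_i\partial\ \text{ on }T.\tag{3.1}$$

**Definition 3.1.** $Q_i$ is the kernel of $\pi_{n-1}(F_i)\to\pi_{n-1}(U)$, abelianized if $n=2$.

In the setting of (0.1), $Q_i$ is the group on which $\sigma_i$ is defined. The next lemma is related to the comparison of degeneration and variation operators in [CL].

**Lemma 3.2.** There is an isomorphism $H_n(\tilde U,\tilde F_i)\cong T_i/\tau_iK$, natural with respect to deleting components of $V$. It induces an isomorphism $Q_i\cong T_i/\operatorname{Im}\tau_i$.

**Proof.** In $\tilde U\times\Delta_i$ the set $J$ is the graph of $\ell$, which is transversal to $\tilde U\times\{t_i\}$. So (1.1) gives the natural exact sequence
$$\mathcal H_{n+2}(\tilde U,\Delta_i)\to H_n(\tilde U,\tilde F_i)\to\mathcal H_{n+1}(\tilde U,\Delta_i-t_i)\to\mathcal H_{n+1}(\tilde U,\Delta_i).$$
Here $\mathcal H_k(\tilde U,\Delta_i)=H_k(\tilde U,\tilde U_{\Delta_i})$, so the first term is $0$ and the last is $T/T_i$. By (D) and (3.1) the third is $T/\tau_iK$. This proves the first assertion.

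The second arrow sends an absolute cycle $a$ to $\pm\, a\times\gamma_i$. Suppose that $a$ is a sphere in $\tilde F$, and let $a_u$, $0\le u\le1$, be its transport along $\gamma_i$. The chain $\bigcup_{0\le u\le v\le1}a_u\times\{\gamma_i(v)\}$ shows that $a\times\gamma_i$ is homologous modulo $J$ to $\pm\tau_i(a)\times\{t_0\}$. Since $\pi_n(F)\to\pi_n(U)$ is surjective, we obtain
$$T_i/\operatorname{Im}\tau_i\cong\operatorname{Coker}\big(\pi_n(U)\to H_n(\tilde U,\tilde F_i)\big).$$

By Lemma 1.1 the pair $(U,F_i)$ is $(n-1)$-connected. For $n\ge3$ this gives $H_n(\tilde U,\tilde F_i)=\pi_n(U,F_i)$, and the cokernel is $Q_i$. For $n=2$ we have $\pi_2(U)=H_2(\tilde U)$, and the cokernel is $H_1(\tilde F_i)=Q_i$. ∎

From (2.1) and (3.1) we now get the exact sequence
$$\pi_{n+1}(U)\to\bigoplus_iQ_i\to\pi_n(F)\Big/\sum_i\operatorname{Im}(\Gamma_i-I)\to\pi_n(U)\to0.\tag{3.2}$$
The next lemma shows that its first arrow cannot be surjective unless its target is zero.

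**Lemma 3.3.** Let $P$ be either $K$ or $\pi_n(F)$, and put $R_i=T_i/\tau_iP$. If the natural map $g:\pi_{n+1}(U)\to R=\bigoplus R_i$ is surjective, then $R=0$.

**Proof.** The module $P$ is invariant under monodromy. So $\sum\tau_iP$ contains the tubes of the elements of $P$ along all loops in the pencil, and it does not depend on the choice of the $\gamma_i$. By (3.1) the monodromy of the pencil acts trivially on $R=T/\sum\tau_iP$. Hence the summand $R_i$ does not depend on the path to $t_i$.

The submodule $T_i$ is the kernel of $T\to\mathcal H_{n+1}(\tilde U,\Delta_i)$. It is locally constant in $\ell$, by the isotopy lemma as in the proof of Lemma 2.2. The required transversality holds because $J$ is a graph over $\mathbf C^{n+1}$ and all members are transversal to the strata in $H$.

Thus $R$ is a local system on $O$, whose summands are permuted like the special values. Each $g(z)$ is a flat section of it. Suppose that $R_1\ne0$, and let $D$ be the dual hypersurface containing the member $t_1$. There are three cases.

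*a) A second special member $t_2$ lies on $D$.* Since $D$ is irreducible, some loop in $O$ takes $t_1$ to $t_2$. Choose $z$ with $0\ne g(z)\in R_1$. Flatness gives $g(z)\in R_2$, a contradiction.

In the other two cases $t_1=t_1(\ell)$ is a single-valued holomorphic function on $O$, homogeneous of degree one. It suffices to show that the $R_1$-component of every $g(z)$ is zero.

*b) The ratio $|t_1(\ell)|/\|\ell\|$ is unbounded.* A sphere representing $z$ is compact. So for some $\ell\in O$ its image under $\ell$ lies in a disk $\Delta$ which does not contain $t_1$ and has no special value on its boundary. Take $t_0\in\partial\Delta$, and take $\Delta_i\subset\Delta$ whenever $t_i\in\Delta$. The class of $z$ in $T$ then comes from $H_{n+1}(\tilde U_\Delta,\tilde F)=\bigoplus_{t_i\in\Delta}T_i$. Its $R_1$-component vanishes for this $\ell$, and by flatness for all $\ell$.

*c) The ratio is bounded.* Then $t_1$ extends holomorphically to all linear forms, so it is linear: $t_1(\ell)=\ell(p)$. Thus $D=L_p$, the point $p\in V$ is a stratum, and $F_1$ is a general section through $p$. Let $V_p$ be the union of the components of $V$ which are cones with vertex $p$.

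If $V_p$ is empty, Corollary 1.4 with $Y=\mathbf C^{n+1}-\{p\}$ gives
$$H_n(\tilde U,\tilde F_1)\cong H_n(S^{2n+1},S^{2n-1})=0.\tag{3.3}$$
Then $R_1=0$ by Lemma 3.2.

Otherwise put $U_p=\mathbf C^{n+1}-V_p$. By homogeneity, $\ell:U_p\to\mathbf C$ is trivial over $\mathbf C-\{t_1\}$. Hence $T\to T(U_p)$ annihilates $T_i$ for $i\ne1$. The space $\tilde U_p$ is homotopy equivalent to a covering of the Milnor fibre of $V_p$, which is affine of dimension $n$. So $H_{n+1}(\tilde U_p)=0$, and $z$ maps to zero in $T(U_p)$. Therefore its component $z_1\in T_1$ also maps to zero.

By Corollary 1.4 and Lemma 3.2, the group $T_1/\tau_1K$ maps isomorphically to the corresponding group for $U_p$. Hence $z_1\in\tau_1K\subset\tau_1P$. ∎

**Theorem 3.4.** Let $V\subset\mathbf C^{n+1}$, $n\ge2$, be any reduced hypersurface, and let the pencil be generic. Then (0.3) holds if and only if $Q_i=0$ for all $i$. If $V$ has no developable component, it suffices that $Q_i=0$ for one tangent member of each component.

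**Proof.** The first assertion follows from (3.2) and Lemma 3.3 with $P=\pi_n(F)$.

For the second, (C) shows that the groups $Q_i$ of all members tangent to one component are isomorphic. So $\tau_i$ is surjective for every tangent member. By (3.1), the submodule $\sum\operatorname{Im}(\Gamma_i-I)$ contains a vanishing sphere of each tangent member. It is invariant under the monodromy of the pencil, so it contains $E$. By Theorem 2.4, $E=K$. ∎

Lemma 3.3 also gives the exact range of validity of (0.2). Let $x_0=0$ be the equation of $H$. Let $f'$ be the reduced homogeneous equation of the closure of $V'$, with $f'=1$ if $V'$ is empty.

**Theorem 3.5.** For a generic pencil, (0.2) holds if and only if the Hessian determinant of $x_0f'$ vanishes identically.

**Proof.** By [DP], Theorem 1, the complement $U'$ to $\{x_0f'=0\}$ is obtained from its generic hyperplane section, up to homotopy, by attaching $(n+1)$-cells. Their number is the degree of the gradient map of $x_0f'$. So $T(U')=0$ exactly when the Hessian vanishes identically. In that case (0.2) follows from (2.2).

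Conversely, (0.2) means that $T(U)$ is the sum of $\Theta$ and the image of $\pi_{n+1}(U)$. By (2.2), $\pi_{n+1}(U')\to T(U')$ is then surjective, so the kernel $K$ for $U'$ is zero. Lemma 3.3 for $U'$, with $P=K=0$, gives $T(U')=0$. ∎

## 4. Flexes and isolated singularities.

**Definition 4.1.** A *flex* of $V$ is a non-singular point at which the section of $V$ by its tangent hyperplane has an isolated singularity with Milnor number $\mu\ge2$.

**Lemma 4.2.** A component with a flex is not developable, and $Q_i=0$ for its tangent members.

**Proof.** Choose affine coordinates $(z,y)$ in which $V$ is given near the flex by $y=\varphi(z)$. Here $\varphi$ has an isolated critical point at $0$ with Milnor number $\mu$. The gradient of $\varphi$ is a finite map germ, so the component is not developable.

Take a generic $\ell=y-\xi\cdot z$ with $\xi$ small. Then $\psi=\varphi-\xi\cdot z$ is a Morsification of $\varphi$, and its critical values $t_1,\dots,t_\mu$ correspond to tangent members. Let $\psi:B\to\Delta$ be the usual representative over a disk, with $B$ contractible and with Milnor fibre $M$. Take $t_0$ close to $t_1$ and $\Delta_1$ small. In the coordinates $(z,\ell)$, the pair $(U_{\Delta_1},F)$ contains the pair
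$$U^{\rm loc}=\{(z,t)\in B\times\Delta_1:\psi(z)\ne t\},\qquad F^{\rm loc}=B-\psi^{-1}(t_0).$$
Pass to the infinite cyclic covers defined by $\log(\psi(z)-t)$, and let $s$ generate the deck group.

Choose arcs $u_j$ from $t_j$ to $t_0$ which meet only at $t_0$, with $u_1\subset\Delta_1$. Their vanishing cycles $\delta_j$ form a basis of $H_{n-1}(M)$. The space $\tilde F^{\rm loc}$ is a Lefschetz fibration over the universal cover of $\Delta-t_0$. Up to homotopy, it is obtained from $M$ by attaching $n$-cells $s^kc_j$, $k\in\mathbf Z$. These lie over the lifts of $u_j$ and have boundary $\delta_j$.

The union of $M$ and $c_1,\dots,c_\mu$ is homotopy equivalent to $B$. Hence $\tilde F^{\rm loc}$ is a wedge of $n$-spheres, and $\pi_n(F^{\rm loc})$ is free over $\mathbf Z[s,s^{-1}]$ with basis $e_j=(s-1)c_j$.

The same description in a small neighborhood of the first critical point shows that $e_1$ is its vanishing sphere. Thus $H_{n+1}(\tilde U^{\rm loc},\tilde F^{\rm loc})$ is free on a thimble $\theta$ with $\partial\theta=e_1$, and $\theta$ maps to a generator of $T_1$.

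As $t$ runs along $\gamma_1$, the arc $u_j$, $j\ge2$, is dragged once around $t_1$. Lift the old and new arcs, starting from the same lift of $t_j$. The strip between the two lifts contains exactly one critical value, which is a lift of $t_1$. By the Picard–Lefschetz formula,
$$\Gamma_1c_j=c_j\pm\langle\delta_1,\delta_j\rangle s^{k_j}c_1$$
for some integer $k_j$. Multiply by $s-1$, and use (3.1) and the injectivity of $\partial$ on the multiples of $\theta$ in the local pair. We obtain
$$\tau_1e_j=\pm\langle\delta_1,\delta_j\rangle s^{k_j}\theta\qquad(j\ge2).\tag{4.1}$$

The integers $\langle\delta_1,\delta_j\rangle$, $j\ge2$, have no common prime divisor $q$. This is the usual argument for connectedness of the Dynkin diagram. If $q$ divided all of them, the lattice spanned by $q\delta_1,\delta_2,\dots,\delta_\mu$ would be preserved by the Picard–Lefschetz transformations. It contains $\delta_2$ but not $\delta_1$. This is impossible, because the monodromy group of an isolated singularity is transitive on the vanishing cycles up to sign ([AGV], §3.2).

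By (4.1), $\tau_1$ is surjective, so $Q_1=0$. By (C) the same holds for every tangent member of this component in any generic pencil. ∎

**Theorem 4.3.** Let $V\subset\mathbf C^{n+1}$, $n\ge2$, be a reduced hypersurface each component of which has a flex. Then (0.3) holds for a generic pencil. Moreover $Q_i=0$ for every special member, however singular.

**Proof.** Combine Lemma 4.2 with the two assertions of Theorem 3.4. ∎

For isolated singularities we can list all the exceptions, and no flex has to be assumed.

**Theorem 4.4.** Let $V\subset\mathbf C^{n+1}$, $n\ge2$, have degree $d$. Assume that $V$ and the scheme $\overline V\cap H$ have only isolated singularities. For a generic pencil,
$$\pi_n(\mathbf C^{n+1}-V)=\pi_n(F)\big/\big(\operatorname{Im}(\Gamma_1-I),\dots,\operatorname{Im}(\Gamma_N-I)\big)$$
with exactly two exceptions:

a) $V$ is a cone with vertex in $\mathbf C^{n+1}$ and $d\ge2$;

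b) $\overline V$ is a non-singular quadric.

**Proof.** The hypersurface $V$ is irreducible. Every section $V\cap\{\ell=t\}$ has degree $d$ and is transversal to the hyperplane at infinity. By [L], Lemma 1.5, $\pi_{n-1}(U)=0$ for $n\ge3$, while for $n=2$ the linking number identifies $\pi_1(U)$ with $\mathbf Z$. So $Q_i$ depends only on the section $V\cap\{\ell=t_i\}\subset\mathbf C^n$.

A special member either passes through a singular point $p$ or is a tangent member. In the first case $Q_i=0$ by (3.3), unless $V$ is a cone with vertex $p$.

In the second case the section has a single singular point, a node. Consider all hypersurfaces of degree $d$ in $\mathbf C^n$ which are transversal at infinity and whose only singularity is a node at the origin. Their equations form an open subset of a vector space, and by the isotopy lemma they are all isotopic. Hence $Q_i$ depends only on $n$ and $d$. For $d\ge3$ we can calculate it on the hypersurface $z_0^d+\dots+z_n^d=1$, which has a flex at $(1,0,\dots,0)$. Lemma 4.2 gives $Q_i=0$. For $d\le2$, tangent members exist only in case b).

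So outside a) and b) all $Q_i$ vanish. In cases a) and b) some special section is a cone of degree $d$ in $\mathbf C^n$ with an isolated singularity. Then $Q_i$ is the middle homology of its Milnor fibre, which is $\mathbf Z^{(d-1)^n}\ne0$. Theorem 3.4 concludes the proof. ∎

If the singular locus, including the part at infinity, has dimension $k\le n-2$, this theorem applies to a generic section of codimension $k$. It then calculates the group $\pi_{n-k}(U)$ studied in [L]. It also allows one to replace the variation operators of [CL] by monodromy.

**Corollary 4.5.** Let $X$ be the complement to a reduced hypersurface in $\mathbf P^{n+1}$, $n\ge2$. Assume that each component has a flex, or that the hypersurface has isolated singularities and is not a non-singular quadric. Then $\pi_n(X)$ is the group of coinvariants of $\pi_n(X\cap L)$ under the monodromy of a generic pencil with general member $L$.

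**Proof.** If the hypersurface is a cone, projection from the vertex shows that $X\cap L\subset X$ is a homotopy equivalence, and there is nothing to prove.

Otherwise take a generic hyperplane $H$ and put $U=X-H$. By Theorem 4.3 or 4.4, (0.3) holds for $U$. Lemmas 1.2 and 2.2 with $W=G(U)\cap G(X)$, together with (D), show that $T(U)\to T(X)$ is surjective. So $\partial T(U)$ maps onto $\partial T(X)$, and the map between the homotopy groups of the sections commutes with monodromy. ∎

The non-singular quadric is a true exception here. For it $\pi_n(X)=\pi_n(\mathbf{RP}^{n+1})=0$, while $\pi_n(X\cap L)=\mathbf Z$ has non-zero coinvariants under any action.

## 5. Examples in which monodromy is not enough.

We first show that the flex in Theorem 4.3 cannot be replaced by the assumption that $V$ is irreducible and not developable.

**Proposition 5.1.** Suppose that one component of $\overline V$ is the dual of a non-singular hypersurface $D\subset\check{\mathbf P}^{n+1}$ of degree $m\ge3$. Then (0.3) fails.

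**Proof.** Put $W=\check{\mathbf P}^{n+1}-D$, which contains $G(U)$, and consider $J\subset\tilde U\times W$. For $x\in U$ the hyperplane $L_x$ is transversal to $D$. So $J\to\tilde U$ is a locally trivial fibration, whose fibre $\Phi$ is the complement to a non-singular hypersurface of degree $m$ in $\mathbf P^n$.

The reduced rational homology of $\Phi$ is concentrated in degree $n$, and that of $W$ in degree $n+1$. Moreover
$$\chi(\Phi)=\big(1+(-1)^n(m-1)^{n+1}\big)/m\notin\{0,1\}.$$
The Becker–Gottlieb transfer [BG] is a map $H_*(\tilde U)\to H_*(J)$ whose composition with the projection is multiplication by $\chi(\Phi)$. Hence $H_{n+1}(J,\mathbf Q)\to H_{n+1}(\tilde U,\mathbf Q)$ is surjective. By the Serre spectral sequence, the non-zero group $H_n(\Phi,\mathbf Q)$ injects into $H_n(J,\mathbf Q)$. Its image in $H_n(\tilde U\times W,\mathbf Q)$ is zero, because $H_n(W,\mathbf Q)=0$. Therefore the boundary map $\mathcal H_{n+1}(\tilde U,W)\to H_n(J)$ is not zero.

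By (D) and Lemma 1.2, with the two projective spaces exchanged, $T\to\mathcal H_{n+1}(\tilde U,W)$ is surjective. So the map $\pi_n(\tilde F)\to H_n(J)$ does not vanish on $K=\partial T$. But it vanishes on every $\operatorname{Im}(\Gamma_i-I)$, since transport along $\gamma_i$ takes place inside $J$. ∎

In particular, for $\overline V=D^\vee$ formula (0.2) holds and (0.3) does not.

**Example 5.2.** The pencil in Theorems 4.3 and 4.4 must be generic. Let $V$ be given by $z_0^d+\dots+z_n^d=1$ with $d\ge3$, so that $\pi_n(U)=0$. Take $\ell=z_0$. This pencil satisfies the hypotheses of [L], Theorem 2.4.

Its sections are pulled back, by $c=1-z_0^d$, from the fibres of the function $c$ on
$$Y=\{(z_1,\dots,z_n,c):z_1^d+\dots+z_n^d\ne c\}\cong\mathbf C^n\times\mathbf C^*.$$
So all $\Gamma_i$ equal the monodromy $\Gamma$ about $c=0$. Let $Y_0$ be the fibre over $0$. Since $\tilde Y$ is contractible, the Wang and Gysin sequences give
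$$\operatorname{Coker}(\Gamma-I)=H_n(\tilde Y-\tilde Y_0)=H_{n-1}(\tilde Y_0)=\mathbf Z^{(d-1)^n}\ne0.$$
Thus the degeneration operators are needed for this pencil, although they can be omitted for a generic one.

## References.

[AGV] **V. Arnold, S. Gusein-Zade, A. Varchenko**, Singularities of differentiable maps, vol. II, Birkhäuser, 1988.

[BG] **J. Becker, D. Gottlieb**, Transfer maps for fibrations and duality, Compositio Math. 33 (1976), 107–133.

[Br] **J.-L. Brylinski**, Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques, Astérisque 140–141 (1986), 3–134.

[C] **D. Chéniot**, Vanishing cycles in a pencil of hyperplane sections of a non-singular quasi-projective variety, Proc. London Math. Soc. 72 (1996), 515–544.

[CE] **D. Chéniot, C. Eyral**, Homotopical variations and high-dimensional Zariski–van Kampen theorems, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0204176.

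[CL] **D. Chéniot, A. Libgober**, Zariski–van Kampen theorem for higher homotopy groups, J. Inst. Math. Jussieu 2 (2003); arXiv:math/0203019.

[DP] **A. Dimca, S. Papadima**, Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements, Ann. of Math. 158 (2003), 473–507.

[GKZ] **I. Gelfand, M. Kapranov, A. Zelevinsky**, Discriminants, resultants and multidimensional determinants, Birkhäuser, 1994.

[GM] **M. Goresky, R. MacPherson**, Stratified Morse theory, Springer, 1988.

[H] **H. Hamm**, Semi-local Zariski–van Kampen theorems, arXiv:2611.32880.

[HL] **H. Hamm, Lê Dũng Tráng**, Lefschetz theorems on quasi-projective varieties, Bull. Soc. Math. France 113 (1985), 123–142.

[Hu] **J. Huh**, Milnor numbers of projective hypersurfaces with isolated singularities, Duke Math. J. 163 (2014); arXiv:1210.2690.

[vK] **E. R. van Kampen**, On the fundamental group of an algebraic curve, Amer. J. Math. 55 (1933).

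[L] **A. Libgober**, Homotopy groups of the complements to singular hypersurfaces, II, Ann. of Math. 139 (1994), 117–144; arXiv:alg-geom/9203005.

[T] **M. Tibăr**, The Zariski–Lefschetz principle for higher homotopy groups of nongeneric pencils, arXiv:math/0207108.

[Ve] **J.-L. Verdier**, Stratifications de Whitney et théorème de Bertini–Sard, Invent. Math. 36 (1976), 295–312.

[Z] **O. Zariski**, On the problem of existence of algebraic functions of two variables possessing a given branch curve, Amer. J. Math. 51 (1929), 305–328.
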